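\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wri}{wr}
\DeclareMathOperator{\Vol}{Vol}

\title[Knot concordance and twist families]{Knot concordance and von Neumann signatures in twist families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the topological concordance order of a generic knot with any given number $r$ of twist regions. Suppose the signed crossing numbers of the regions avoid a finite set of affine hyperplanes, depending only on $r$. Then the knot either has Alexander polynomial one, and is topologically slice, or has infinite order and stable four-genus at least $1/8$. We prove a similar theorem for arbitrary twist families. As applications, all but finitely many knots in a one-parameter family with linking number zero and non-constant Alexander polynomial are linearly independent, and the writhe of a hyperbolic alternating knot of finite order is bounded by a constant times its volume.
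\end{abstract}
\maketitle

\section{Introduction}

Every knot whose concordance order is known has order $1$, $2$ or $\infty$. Grigsby, Ruberman and Strle \cite{GRS} used Heegaard Floer invariants of double branched covers to establish this trichotomy for the twist knots and for $2$-bridge knots of at most $12$ crossings, and Lisca \cite{Lisca} proved it for all $2$-bridge knots. For fibered knots, Agol and Ren \cite{AR} recently deduced it from the slice--ribbon and smooth Poincar\'e conjectures. The unconditional results beyond algebraic concordance have been obtained one family at a time, usually by computing the invariants of a well understood branched cover. In this paper we treat all knot diagrams at once and find the order of a generic knot of each shape.

We work in the topological category. Thus $g_4$ denotes the locally flat four-genus, and our lower bounds also hold smoothly. We write $mK$ for the connected sum of $m$ copies of $K$. A \emph{twist region} of a diagram is a disk in which two strands twist about each other in one direction, and its \emph{signed crossing number} is the sum of the signs of its crossings. A diagram \emph{with $r$ twist regions} is one whose crossings all lie in $r$ disjoint twist regions.

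\begin{theorem}\label{thm:diagram}
There is a universal constant $C_*$ with the following property. Let $K$ have a diagram with $r$ twist regions, with signed crossing numbers $k_1,\dots,k_r$. Suppose that
\[
|a_1k_1+\dots+a_rk_r|>C_*r
\]
for all non-negative integers $a_i$ with $0<\sum a_i\le 8r$. Then either $\Delta_K=1$, or $g_4(mK)>m/8$ for all $m\ge1$.
\end{theorem}

Knots with $\Delta_K=1$ are slice by Freedman's theorem \cite{FQ}. So, off finitely many hyperplanes, the order of $K$ is $1$ or $\infty$, and the Alexander polynomial decides which. Nothing is assumed about the diagram: it need not be alternating, arborescent or prime. The statement has the best possible form, in three respects (Example \ref{ex:pretzel}). Ribbon knots with $\Delta_K\ne1$ can fill a hyperplane. The knots with $\Delta_K=1$ do not lie on finitely many hyperplanes. Finally, the knots of finite \emph{algebraic} order can fill an open cone.

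Theorem \ref{thm:diagram} comes from a result about arbitrary twisting. Let $c_1\cup\dots\cup c_r$ be an unlink in the complement of a knot $K$. For $n\in\zz^r$, let $K_n$ be obtained from $K$ by $n_i$ full twists along each $c_i$.

\begin{theorem}\label{thm:family}
Suppose each $c_i$ has linking number zero with $K$. Then for all $n$ outside a finite union of affine hyperplanes, one of the following holds:
\begin{enumerate}
\item $\Delta_{K_n}$ divides the Alexander polynomial of every knot in the family;
\item $g_4(mK_n)>m/8$ for all $m\ge1$.
\end{enumerate}
\end{theorem}

The method also proves linear independence. The next theorem extends to all one-parameter families a phenomenon familiar from twist knots and twisted doubles \cite{CG,Jiang,Kim}.

\begin{theorem}\label{thm:one}
Suppose $r=1$, the linking number is zero, and $\Delta_{K_n}$ is not independent of $n$. Then all but finitely many of the $K_n$ are linearly independent in the concordance group.
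\end{theorem}

For alternating knots we can name an explicit relation. Recall that the writhe $\wri(K)$ of a reduced alternating diagram depends only on $K$, and so vanishes if $K$ is amphichiral. A coarse form of this holds for every alternating knot of finite order.

\begin{theorem}\label{thm:alt}
There is a universal constant $C_{**}$ such that, if $K^1,\dots,K^s$ are hyperbolic alternating knots and $\#_j\,m_jK^j$ is slice, then
\[
\Big|\sum_j m_j\wri(K^j)\Big|\le C_{**}\sum_j|m_j|\Vol(S^3-K^j).
\]
In particular, $|\wri(K)|\le C_{**}\Vol(S^3-K)$ if $K$ is hyperbolic, alternating and of finite order.
\end{theorem}

These results fall short of deciding whether there is torsion of order greater than two. They confine such knots to the exceptional hyperplanes, but do not determine the orders of the knots lying there. The constants are also far too large to be of use in the knot tables.

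Our tool is the von Neumann $\rho$ invariant, introduced into this subject by Cochran, Orr and Teichner \cite{COT1}. Up to a bounded error, it counts the twists on those circles that survive in the coefficient group. As in all Casson--Gordon arguments, one does not know which circles these are. For a sum of many knots the answer may vary from summand to summand, and the error grows with the number of summands. We overcome this by using a long chain of coefficient groups, along which the contributions have the same sign.

Section \ref{sec:twist} relates twisting to the Blanchfield form, and Section \ref{sec:rho} estimates the $\rho$ invariants. Section \ref{sec:obst} contains the obstruction to finite order, the proof of Theorem \ref{thm:family}, and a comparison with earlier work. The other three theorems are proved in Section \ref{sec:examples}. Section \ref{sec:bundle} supplies the one explicit computation that we need.

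\section{Twisting and the Blanchfield form}\label{sec:twist}

A \emph{twist family} is given by an oriented link $K\cup c_1\cup\dots\cup c_r\subset S^3$ in which the $c_i$ form an unlink. We allow arbitrary linking numbers $w_i=\mathrm{lk}(K,c_i)$, and put $I_0=\{i\,;\,w_i=0\}$. Let $E$ be the exterior of the link. Let $\mu_i,\ell_i$ be the meridian and Seifert longitude of $c_i$, and $\mu_0,\ell_0$ those of $K$. The knot $K_n$ results from $-1/n_i$ surgery on each $c_i$, which inserts $n_i$ right-handed full twists. Its zero surgery $M_n$ is the Dehn filling of $E$ with slopes
\begin{equation}\label{eq:slopes}
\mu_i-n_i\ell_i\quad(1\le i\le r),\qquad \ell_0-\Big(\sum_i w_i^2n_i\Big)\mu_0 .
\end{equation}
We also write $c_i$ for the core of the $i$th surgery torus. It is homotopic to $\ell_i$ and has linking number $w_i$ with $K_n$. The concordance inverse $-K_n$ is the member of the mirror family with parameter $-n$.

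Let $\Lambda=\qq[t^{\pm1}]$, with involution $\bar f(t)=f(t^{-1})$. The Alexander module $A=H_1(M_n;\Lambda)$ has order $\Delta_{K_n}$ and carries the Hermitian Blanchfield form $\lambda\colon A\times A\to\qq(t)/\Lambda$. For $i\in I_0$, a lift of $c_i$ to the infinite cyclic cover gives an element $c_i\in A$.

\begin{definition}
A prime $f\in\Lambda$ is \emph{active} for $K_n$ if $\lambda(c_i,c_j)$ has a pole at $f$ for some $i,j\in I_0$.
\end{definition}

Since $\lambda$ is Hermitian, $f$ is active if and only if $\bar f$ is.

\begin{lemma}\label{lem:alex}
There is a matrix $L=(L_{ij})_{i,j\in I_0}$ over $\qq(t)$, reducing modulo $\Lambda$ to $(\lambda(c_i,c_j))$, such that
\[
\Delta_{K_{n+k}}\doteq\Delta_{K_n}\det\big(I-\diag(k)L\big)
\]
for every $k$ supported in $I_0$. In particular, if $f$ divides $\Delta_{K_n}$ to a higher power than it divides some such $\Delta_{K_{n+k}}$, then $f$ is active for $K_n$.
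\end{lemma}

\begin{proof}
Remove the $c_i$ with $i\in I_0$ from the exterior of $K_n$, and let $H$ be the first homology of the result with coefficients in $\Lambda$. A knot exterior has $H_2(\,\cdot\,;\Lambda)=0$. Hence the meridians $\mu_i'=\mu_i-n_i\ell_i$ freely generate a submodule of $H$ with quotient $A$, and they form a basis of $H\otimes\qq(t)$. Write $\ell_i=\sum_jL_{ij}\mu_j'$ in this basis. Then $L_{ij}$ is the equivariant linking number of $\ell_i$ with $c_j$, whose class modulo $\Lambda$ is the Blanchfield pairing.

The Alexander module of $K_{n+k}$ is the quotient of $H$ by the elements $\mu'_i-k_i\ell_i$. The order of the quotient of $H$ by any basis of $H\otimes\qq(t)$ lying in $H$ is the product of two factors: the order of the torsion submodule $TH$, and the determinant of that basis in the free module $H/TH$. The formula follows. If no $L_{ij}$ has a pole at $f$, then neither does the determinant, which gives the last assertion.
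\end{proof}

\section{$\rho$ invariants of twisted knots}\label{sec:rho}

We first collect the facts that we use. For a closed oriented $3$-manifold $Y$ and a homomorphism $\alpha\colon\pi_1Y\to\Gamma$ to a countable group, Cheeger and Gromov \cite{ChG} define $\rho(Y,\alpha)\in\mathbb R$. We write $\rho(Y)$ when $\alpha$ is the identity. For (R1) and (R2), see \cite[Section 5]{COT1} and \cite{Cha16}.

\begin{itemize}
\item[(R1)] If $W$ is a compact oriented topological $4$-manifold with boundary $\bigsqcup Y_j$ and $\alpha\colon\pi_1W\to\Gamma$, then $\sum\rho(Y_j,\alpha)=\sigma^{(2)}_\Gamma(W)-\sigma(W)$.
\item[(R2)] The invariant changes sign with the orientation, vanishes for trivial $\alpha$, and is unchanged when $\alpha$ is composed with an injection.
\item[(R3)] For fixed $Y$, $|\rho(Y,\alpha)|$ is bounded independently of $\alpha$ and $\Gamma$ \cite{ChG}. If $Y$ is zero surgery on a link with a connected diagram having $\kappa\ge1$ crossings, the bound may be taken to be a universal multiple of $\kappa$ \cite[Section 1]{Cha16}.
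\item[(R4)] If $M_K$ is zero surgery on a knot and $\phi$ is the abelianization, then $\rho(M_K,\phi)$ is the average of the Levine--Tristram signature function \cite[Proposition 5.1]{COT2}. It is therefore additive under connected sum, and $|\rho(M_K,\phi)|\le2g_4(K)$.
\end{itemize}

Let $B_e$ be the boundary of the oriented disk bundle over the torus with Euler number $e$. The following is proved in Section \ref{sec:bundle}.

\begin{proposition}\label{prop:bundle}
$\rho(B_e)=e/3-\sgn e$.
\end{proposition}

\begin{theorem}\label{thm:estimate}
There is a universal sign $\varepsilon$, and for each twist family a constant $C$, such that
\[
\Big|\,\rho(M_n,\alpha)-\frac{\varepsilon}{3}\Big(\sum_{\alpha(c_i)\ne1}n_i-\sum_iw_i^2n_i\Big)\Big|\le C
\]
for every $n$ and every homomorphism $\alpha$ from $\pi_1M_n$ to a countable torsion-free group $\Gamma$ with $\alpha(\mu_0)\ne1$. If the defining link has a connected diagram with $\kappa$ crossings, then $C$ may be taken to be a universal multiple of $\kappa+r+1$.
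\end{theorem}

\begin{proof}
For $i\ge1$ put $(x_i,y_i)=(\mu_i,\ell_i)$ and $e_i=n_i$. Put $(x_0,y_0)=(\ell_0,-\mu_0)$ and $e_0=-\sum w_i^2n_i$. These bases of the boundary tori of $E$ are all oriented alike. By \eqref{eq:slopes}, $M_n$ is obtained from $E$ by attaching solid tori $V_0,\dots,V_r$, where $V_i$ has meridian $x_i-e_iy_i$ and core homotopic to $y_i$.

Let $F$ be a once-punctured torus. Attach a copy $Q_i$ of $F\times S^1$ to the $i$th boundary torus of $E$, matching $\partial F$ with $x_i$ and $S^1$ with $y_i$. The resulting closed manifold $\widehat E$ does not depend on $n$. The manifold $Y_i=V_i\cup-Q_i$ is a circle bundle over the torus with fiber $y_i$. It is $B_{\varepsilon e_i}$, where the sign $\varepsilon$ depends only on orientation conventions.

Form a $4$-manifold $Z$ from $M_n\times[0,1]$ and the $Y_i\times[0,1]$ by identifying $V_i\times\{1\}$ in the former with $V_i\times\{0\}$ in the latter. Then
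\[
\partial Z=-M_n\sqcup\widehat E\sqcup Y_0\sqcup\dots\sqcup Y_r ,
\]
and $\pi_1Z$ is obtained from $\pi_1M_n$ by amalgamating the groups $\pi_1Y_i$ along the cores of the $V_i$.

We extend $\alpha$ over $Z$. If $\alpha(y_i)=1$, map $\pi_1Y_i$ trivially. Otherwise $y_i$ has infinite order in both $\Gamma$ and $\pi_1Y_i$, and we enlarge $\Gamma$ by amalgamating it with $\pi_1Y_i$ along $\langle y_i\rangle$. The factors of an amalgam inject. So by (R2) the invariant of $M_n$ is unchanged, while that of $Y_i$ is $0$ in the first case and $\rho(B_{\varepsilon e_i})$ in the second.

Up to homotopy, $Z$ is $M_n$ with the $Q_i$ attached along their boundaries. The pair $(Q_i,\partial Q_i)$ has a relative cell structure with three $2$-cells. Hence the cokernel of $H_2(M_n)\to H_2(Z)$ has dimension at most $3(r+1)$, with real coefficients and also in the von Neumann sense. Classes from $M_n$ lie in the radical of the intersection form. So the ordinary and $L^2$ signatures of $Z$ are each at most $3(r+1)$ in absolute value. By (R1) and Proposition \ref{prop:bundle},
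\[
\Big|\,\rho(M_n,\alpha)-\frac\varepsilon3\sum_{i\ge0,\ \alpha(y_i)\ne1}e_i\Big|\le|\rho(\widehat E,\alpha)|+7(r+1).
\]
The first assertion now follows from (R3).

For the second, add a meridian to each $c_i$. Then sum each of these meridians, and also $K$, with one component of a new copy of the Borromean rings. Zero surgery on the resulting link is $\widehat E$, because zero surgery on two Borromean components turns the exterior of the third into $F\times S^1$. This link has a connected diagram with $O(\kappa+r+1)$ crossings, and (R3) applies.
\end{proof}

We call $C$ the \emph{constant of the family}. The same constant serves for the mirror family. Two special cases will be used. Taking $\alpha=\phi$ gives
\begin{equation}\label{eq:abelian}
\Big|\,\rho(M_n,\phi)+\frac\varepsilon3\sum_{i\notin I_0}(w_i^2-1)n_i\Big|\le C .
\end{equation}
If $\phi$ factors through $\alpha$, then the circles with $w_i\neq0$ survive under both maps, and subtracting gives
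\begin{equation}\label{eq:difference}
\Big|\,\rho(M_n,\alpha)-\rho(M_n,\phi)-\frac\varepsilon3\sum_{i\in I_0,\ \alpha(c_i)\ne1}n_i\Big|\le2C .
\end{equation}

We next recall what a surface in the $4$-ball provides. Let $J_1,\dots,J_N$ be knots, with zero surgeries $M^j$ and Alexander modules $A_j$. A group is \emph{PTFA} if it has a finite normal series with torsion-free abelian factors.

\begin{lemma}\label{lem:W}
If $g_4(J_1\#\cdots\#J_N)=g$, there is a compact connected oriented $4$-manifold $W$ with boundary $\bigsqcup M^j$ such that each meridian maps to the same generator of $H_1(W)\cong\zz$, and the following hold.
\begin{enumerate}
\item If $\Gamma$ is PTFA and the abelianization $\phi$ factors through $\alpha\colon\pi_1W\to\Gamma$, then
\[
\Big|\sum_j\big(\rho(M^j,\alpha)-\rho(M^j,\phi)\big)\Big|\le4g .
\]
\item The kernel $P$ of $\bigoplus A_j\to H_1(W;\Lambda)$ contains a submodule $P_0$ on which the sum of the Blanchfield forms vanishes, and $P/P_0$ is generated by $2g$ elements.
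\end{enumerate}
\end{lemma}

\begin{proof}
Take the exterior of a genus $g$ surface in $B^4$ bounded by the connected sum, and attach the product of a genus $g$ handlebody with a circle. With the appropriate framing, the result has $H_1\cong\zz$, has Euler characteristic $2g$, and is bounded by the zero surgery on the sum; see \cite{Cha08}. Now attach the standard cobordism to $\bigsqcup M^j$, which consists of $N-1$ one-handles and $N-1$ two-handles identifying the meridians. This gives $W$, with $\chi(W)=2g$.

Let $\mathcal K$ be the Ore quotient field of $\qq\Gamma$. Dimensions over $\mathcal K$ agree with $L^2$ Betti numbers \cite{Cha08}. Since $\alpha$ is nontrivial on each boundary component, $H_0(W;\mathcal K)=H_0(\partial W;\mathcal K)=0$. Since $b_1(W)=1$, we have $H_1(W;\mathcal K)=0$ by \cite[Proposition 2.11]{COT1}. Thus $H_1(W,\partial W;\mathcal K)=0$, and by duality $H_3(W;\mathcal K)=0$. So $H_2(W;\mathcal K)$ has dimension $2g$, and $|\sigma^{(2)}_\Gamma(W)|\le2g$. The same holds for $\Gamma=\zz$, and (1) follows from (R1).

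In particular $H_2(W,\partial W;\Lambda)$ has rank $2g$. Its image under the boundary map is $P$. Let $P_0$ be the image of its torsion submodule, so that $P/P_0$ is a quotient of $\Lambda^{2g}$. Suppose $\xi$ is a relative $2$-cycle in the infinite cyclic cover such that $p\xi$ is homologous to a chain $\zeta$ in the boundary, where $0\ne p\in\Lambda$. For any relative $2$-cycle $\eta$ we have $\zeta\cdot\partial\eta=\pm p\,(\xi\cdot\eta)$. Hence $\lambda(\partial\xi,\partial\eta)=p^{-1}(\zeta\cdot\partial\eta)$ is zero modulo $\Lambda$. This proves (2).
\end{proof}

The module $H_1(W;\Lambda)$ is torsion. Each submodule $U$ of it determines a homomorphism
\begin{equation}\label{eq:alphaU}
\alpha_U\colon\pi_1W\longrightarrow\big(H_1(W;\Lambda)/U\big)\rtimes\zz
\end{equation}
to a PTFA group, through which $\phi$ factors. A null-homologous loop is killed by $\alpha_U$ exactly when its class in $H_1(W;\Lambda)$ lies in $U$.

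\section{Obstructions to finite concordance order}\label{sec:obst}

In this section each knot $J_j$ is given as a member of a twist family. The families may differ, and knots may be repeated. Write $c_{ji}$ for the twisting circles of $J_j$ that have linking number zero, and $n_{ji}$ for the corresponding twist numbers.

\begin{theorem}\label{thm:main}
Let $J_1,\dots,J_N$ belong to twist families with at most $r$ circles and with constants at most $C$. Let $f\in\Lambda$ be a prime that divides exactly $m\ge1$ of the polynomials $\Delta_{J_j}$, and is active for each of those $m$ knots. If
\[
g_4(J_1\#\cdots\#J_N)\le m/8,
\]
then there is a non-empty set $\Omega'$ of at most $8r$ pairs $(j,i)$, all with $f\mid\Delta_{J_j}$, such that
\[
\Big|\sum_{(j,i)\in\Omega'}n_{ji}\Big|\le192\,C+48 .
\]
\end{theorem}

The point is that both bounds are independent of $N$ and $m$. The obstruction of Lemma \ref{lem:W} has an error proportional to $m$, and the next lemma is what lets us divide it out.

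\begin{lemma}\label{lem:chain}
Let $\Omega$ be a finite set. Let $(v_x)_{x\in\Omega}$ be vectors spanning a vector space $V$ of dimension $d\ge1$, and let $(n_x)_{x\in\Omega}$ be real numbers. For a subspace $U$, put
\[
s(U)=\sum_{v_x\notin U}n_x .
\]
If $|s(U)|\le R$ for all $U$, then there is a non-empty $\Omega'\subset\Omega$ with $|\Omega'|\le2|\Omega|/d$ and $|\sum_{x\in\Omega'}n_x|\le8R/d$.
\end{lemma}

\begin{proof}
Call a non-empty subset of $\Omega$ \emph{small} if it has at most $2|\Omega|/d$ elements, and call $\sum n_x$ over it its \emph{weight}. Suppose that every small set has weight greater than $8R/d$ in absolute value.

Given $U$, partition $\{x\,;\,v_x\notin U\}$ into \emph{$U$-classes} according to the line spanned by $v_x$ in $V/U$. There are at least $\dim V/U$ classes. So if $\dim U\le d/2$, one of them is small. Adding the line of a class to $U$ raises $\dim U$ by one and subtracts the weight of that class from $s(U)$.

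Starting from $U_0=0$, we can therefore take $\lfloor d/2\rfloor+1$ steps $U_0\subset U_1\subset\cdots$, each adding the line of a small class. At each step choose a class of positive weight if there is a small one.

Suppose that at some stage every small $U_k$-class has negative weight. For $l>k$, a small $U_l$-class is a disjoint union of $U_k$-classes. These are small, so the union also has negative weight. The chain thus consists of a run of positive steps followed by a run of negative steps. One of the two runs has more than $d/4$ steps, and along it $s$ changes by more than $2R$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $g\le m/8$ be the four-genus of the sum, and take $W$, $P$ and $P_0$ from Lemma \ref{lem:W}. Let $\Omega$ be the set of pairs $(j,i)$ with $f\mid\Delta_{J_j}$, so that $|\Omega|\le rm$. Let $S\subset\bigoplus A_j$ be the submodule generated by the $c_x$ with $x\in\Omega$. Let $S'\cong S/(S\cap P)$ be its image in $H_1(W;\Lambda)$.

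\smallskip
\emph{Step 1: $S'$ needs many generators.} For a finitely generated torsion module $T$, put $d_f(T)=\dim_{\Lambda/f}T/fT$. As $\Lambda$ is a principal ideal domain, $d_f$ does not increase on passing to submodules or quotients, and it is subadditive in short exact sequences.

Let $T$ be the quotient of $S$ by the radical of the restriction of the Blanchfield form to $S$. It is a direct sum of $m$ modules, one for each knot with $f\mid\Delta_{J_j}$. Each has nonzero $f$-primary part because $f$ is active. Thus $d_f(T)\ge m$.

The form on $T$ is nondegenerate and vanishes on the image $T_0$ of $S\cap P_0$. So $T_0$ embeds in the conjugate of $\Hom_\Lambda(T/T_0,\qq(t)/\Lambda)$, and $d_f(T_0)\le d_{\bar f}(T/T_0)$. Hence
\[
m\le d_f(T)\le d_f(T/T_0)+d_{\bar f}(T/T_0).
\]
Now $T/T_0$ is a quotient of $S/(S\cap P_0)$, which is an extension of $S'$ by a submodule of $P/P_0$. So $d_f(T/T_0)\le d_f(S')+2g$, and likewise for $\bar f$. Therefore
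\[
d_f(S')+d_{\bar f}(S')\ge m-4g\ge m/2 .
\]
Replacing $f$ by $\bar f$ changes neither the hypotheses nor $\Omega$. We may thus assume that $V=S'/fS'$ has dimension $d\ge m/4$ over the field $\Lambda/f$. It is spanned by the images $v_x$ of the $c_x$.

\smallskip
\emph{Step 2: every subspace of $V$ gives an inequality.} Write $H_1(W;\Lambda)=H_f\oplus H'$, where $H_f$ is the $f$-primary part. Then $V=S'_f/fS'_f$, where $S'_f=S'\cap H_f$. Given a subspace $U\subset V$, let $\widetilde U$ be the direct sum of $H'$ and the preimage of $U$ in $S'_f$. Let $\alpha=\alpha_{\widetilde U}$, as in \eqref{eq:alphaU}. For $x\in\Omega$, we have $\alpha(c_x)=1$ if and only if $v_x\in U$.

If $f\nmid\Delta_{J_j}$, then $A_j$ maps into $H'$. The restriction of $\alpha$ to $\pi_1M^j$ is then $\phi$ followed by an injection, so $\rho(M^j,\alpha)=\rho(M^j,\phi)$ exactly. To the other $m$ knots we apply \eqref{eq:difference}. Lemma \ref{lem:W}(1) now gives
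\[
\Big|\sum_{v_x\notin U}n_x\Big|\le3(4g+2Cm)\le\Big(6C+\frac32\Big)m .
\]

\smallskip
\emph{Step 3.} Apply Lemma \ref{lem:chain} with $R=(6C+\frac32)m$. Since $d\ge m/4$, we have $2|\Omega|/d\le8r$ and $8R/d\le192\,C+48$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
Suppose that both alternatives fail for $n$. By Lemma \ref{lem:alex}, some prime factor $f$ of $\Delta_{K_n}$ is active, and $g_4(mK_n)\le m/8$ for some $m\ge 1$. Apply Theorem \ref{thm:main} to $m$ copies of $K_n$, and let $a_i$ be the number of pairs in $\Omega'$ with second entry $i$. Then $n$ lies on one of the finitely many hyperplanes
\[
\sum a_in_i=b,\qquad a_i\in\zz_{\ge0},\quad 0<\sum a_i\le8r,\quad b\in\zz,\quad|b|\le192\,C+48. \qedhere
\]
\end{proof}

\subsection{Further obstructions}
The assumption on linking numbers in Theorem \ref{thm:family} excludes little. If some $|w_i|\ge2$, then \eqref{eq:abelian} and (R4) give $g_4(mK_n)\ge m/2$ off finitely many hyperplanes. If all $|w_i|\le1$, the proof above applies unchanged, provided that in alternative (1) only the coordinates in $I_0$ are varied.

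When the question is whether $K_n$ itself is slice, one can also detect circles that are invisible in the Alexander module. Let $G^{(k)}$ denote the $k$th term of the rational derived series of a group $G$.

\begin{proposition}
Suppose $K_n$ bounds a slice disk whose exterior has fundamental group $G$. If $|\sum_{i\in I}n_i|>6C$ for every non-empty $I\subset I_0$, then $c_i\in\bigcap_kG^{(k)}$ for every $i\in I_0$.
\end{proposition}

\begin{proof}
For $k\ge1$ the group $G/G^{(k)}$ is PTFA, and $\phi$ factors through it. Apply Lemma \ref{lem:W}(1), with $W$ the disk exterior, together with \eqref{eq:difference}. The set $I=\{i\in I_0\,;\,c_i\notin G^{(k)}\}$ satisfies $|\sum_{i\in I}n_i|\le6C$, so it is empty.
\end{proof}

\subsection{Earlier work}
The growth of a signature under twisting is how Casson and Gordon \cite{CG} treated the twist knots. S.-G. Kim \cite{Kim} applied it to twisted doubles of arbitrary knots, and Iltgen \cite{Iltgen} used it to bound the stable four-genus \cite{Liv} of twist knots. In these families there is a single circle, so its contributions in different summands all have the same sign. The obstructions $\mathcal T_p$ and $\mathcal D_p$ of \cite{GRS} rest on a similar sign condition. Davis \cite{Davis} obstructs finite order with metabelian $\rho$ invariants under an anisotropy hypothesis, which keeps each Alexander module from dying in the $4$-manifold.

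Playing a large invariant against the Cheeger--Gromov bound is due to Cochran and Teichner \cite{CT}. Linear growth of $\rho$ invariants under large surgeries appears in work of Cha \cite{Cha16b}. Counts of generators like the one in Step 1 are standard in genus bounds; compare \cite{Miller}. Baker and Motegi \cite{BM} study the slice genus in twist families, mainly when the linking number is nonzero.

What is new here is the treatment of many circles with twists of both signs, with no hypothesis on the Blanchfield form beyond the activity of one prime. For this a single coefficient group does not suffice, and Lemma \ref{lem:chain} takes the place of a description of the metabolizers.

\section{Examples}\label{sec:examples}

Consider a diagram with $r$ twist regions. Call a region \emph{parallel} or \emph{antiparallel} according to the orientations of its two strands. Encircle each region by a circle $c_i$, and remove full twists until at most one crossing is left in it. This exhibits the knot as a member $K_n$ of a twist family, with
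\begin{equation}\label{eq:kn}
\begin{aligned}
|w_i|&=2, & |k_i-2n_i|&\le1 &&\text{for a parallel region,}\\
w_i&=0, & |k_i+2n_i|&\le1 &&\text{for an antiparallel region.}
\end{aligned}
\end{equation}
The defining link has a connected diagram with at most $5r$ crossings. So the constant of the family is at most $C_1r$, with $C_1$ universal.

A full twist changes the remaining crossing of a region, if there is one. Since every diagram can be unknotted by crossing changes, the family contains the unknot. If all regions are antiparallel, Lemma \ref{lem:alex} therefore shows that \emph{every prime factor of $\Delta_{K_n}$ is active}.

\begin{proof}[Proof of Theorem \ref{thm:diagram}]
Take $C_*=384\,C_1+104$.

Suppose first that some region is parallel. Apply the hypothesis with $a_i=1$ for the parallel regions and $a_i=0$ for the others. By \eqref{eq:kn}, the sum of the $n_i$ over the parallel regions exceeds $C_1r+1$ in absolute value. Then \eqref{eq:abelian} gives $|\rho(M_n,\phi)|\ge1$, and (R4) gives $g_4(mK)\ge m/2$.

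Now suppose that all regions are antiparallel, that $\Delta_K\ne1$, and that $g_4(mK)\le m/8$ for some $m\geq 1$. Apply Theorem \ref{thm:main} to $m$ copies of $K$ and any prime factor of $\Delta_K$. We obtain integers $a_i\ge0$ with $0<\sum a_i\le8r$ and $|\sum a_in_i|\le192\,C_1r+48$. By \eqref{eq:kn},
\[
\Big|\sum a_ik_i\Big|\le384\,C_1r+96+8r\le C_*r,
\]
contrary to the hypothesis.
\end{proof}

The same argument compares different knots.

\begin{proposition}
Let $K^1,\dots,K^s$ have nontrivial Alexander polynomials, and diagrams with at most $r$ twist regions, all antiparallel. Suppose their signed crossing numbers $k_{ji}$ satisfy $|\sum a_{ji}k_{ji}|>C_*r$ for all integers $a_{ji}$ with $0<\sum|a_{ji}|\le8r$. Then
\[
g_4\big(\#_j\,m_jK^j\big)>\tfrac18\max_j|m_j|
\]
unless all $m_j$ are zero. In particular the $K^j$ are linearly independent.
\end{proposition}

\begin{proof}
Choose $j$ with $|m_j|$ maximal and a prime $f\mid\Delta_{K^j}$. It is active for every summand whose polynomial it divides. If the inequality fails, Theorem \ref{thm:main} applies. Each $K^j$ occurs among the summands only as $K^j$ or only as $-K^j$. So the resulting relation has $0<\sum|a_{ji}|\le8r$, and we conclude as before.
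\end{proof}

\begin{example}\label{ex:pretzel}
For odd $p,q,s$, the pretzel knot $P(p,q,s)$ has three antiparallel regions, and
\[
4\Delta(t)=D\,(t-2+t^{-1})+t+2+t^{-1},\qquad D=pq+qs+sp .
\]
On the open cone $D<0$ this has no roots on the unit circle. The signature function then vanishes, so the knot has finite algebraic order. Theorem \ref{thm:diagram} shows that, apart from those with $D=-1$ and those on finitely many planes, all these knots have infinite order.

Both exceptions are needed. The knots $P(p,-p,s)$ are ribbon, with $\Delta\ne1$ when $|p|\ge3$. For all integers $u,v$, the triple
\[
p=2uv+1,\qquad q=2u-p,\qquad s=2v(uv+1)-p
\]
has $D=(p+q)(p+s)-p^2=-1$. These triples are Zariski dense in the irreducible quadric $D=-1$, so they do not lie on finitely many planes.
\end{example}

\subsection{One-parameter families}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Write $\Delta_n$ for the symmetric Alexander polynomial of $K_n$ with $\Delta_n(1)=1$. Apply Lemma \ref{lem:alex} to $K_0$. The self-linking $L$ is symmetric and vanishes at $t=1$, so $\Delta_n=\Delta_0+nh$ with $h=-\Delta_0L$. By hypothesis $h\ne0$, so the $\Delta_n$ are distinct.

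Let $\gamma=\gcd(\Delta_0,h)$ and write $\Delta_n=\gamma\delta_n$. The $\delta_n$ are pairwise coprime. So at most finitely many of them share a factor with $\gamma$, and at most one is a unit. Discard these values of $n$, together with those for which $|n|\le192\,C+48$. For each remaining $n$ there is a prime $f_n$ that divides $\Delta_n$ and no other polynomial in the family. It is active for $K_n$ by Lemma \ref{lem:alex}.

Suppose that a linear combination of the remaining knots is slice, and that $K_n$ occurs in it with nonzero coefficient. Theorem \ref{thm:main}, applied to $f_n$, gives $|an|\le192\,C+48$ for some $a\ge1$. This is a contradiction.
\end{proof}

\subsection{Alternating knots}
For an alternating knot, every long antiparallel region survives in every slice disk exterior.

\begin{lemma}\label{lem:alt}
Let $c_i$ encircle an antiparallel twist region with at least two crossings in a reduced alternating diagram of $K$. Then $\lambda(c_i,c_i)\ne0$.
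\end{lemma}

\begin{proof}
Let $K'$ be obtained by removing two crossings from the region. The new diagram is again alternating. Choose the checkerboard graph in which the crossings of the region are parallel edges. The graph for $K'$ is obtained by deleting two of these edges. They are not loops, since the diagram is reduced, so the number of spanning trees drops. Thus $0<\det K'<\det K$.

If $\lambda(c_i,c_i)=0$, then Lemma \ref{lem:alex} shows that $\Delta_K$ divides $\Delta_{K'}$ in $\Lambda$. By Gauss's lemma it does so in $\zz[t^{\pm1}]$. Evaluating at $t=-1$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alt}]
List the summands of $\#_j\,m_jK^j$, with multiplicities and mirrors, as $J_1,\dots,J_N$. Choose for each a reduced alternating diagram, which is prime because the knot is. Let $r_j$ be its number of maximal twist regions, and put $\bar r=\sum r_j$. Let $n_{\rm par}$ and $n_{\rm anti}$ be the sums of the twist numbers over all parallel and all antiparallel regions of all the summands.

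By (R4), $\sum\rho(M^j,\phi)=0$. So \eqref{eq:abelian} gives $|n_{\rm par}|\le C_1\bar r$.

Take $W$ from Lemma \ref{lem:W} with $g=0$, so that the Blanchfield form vanishes on $P$. By Lemma \ref{lem:alt}, no antiparallel circle with nonzero twist number lies in $P$. All such circles therefore survive under the homomorphism \eqref{eq:alphaU} with $U=0$. Lemma \ref{lem:W}(1) and \eqref{eq:difference} give $|n_{\rm anti}|\le6C_1\bar r$.

By \eqref{eq:kn}, the total writhe differs from $2n_{\rm par}-2n_{\rm anti}$ by at most $\bar r$. Hence
\[
\Big|\sum_j\wri(J_j)\Big|\le(14\,C_1+1)\,\bar r .
\]
Lackenby \cite{Lack} proved that $\Vol(S^3-J_j)\ge v_3(r_j-2)/2$, where $v_3$ is the volume of the regular ideal tetrahedron. Hyperbolic volumes are bounded below by a positive constant, so $r_j$ is at most a universal multiple of $\Vol(S^3-J_j)$.
\end{proof}

\section{Computing $\rho$ for circle bundles over the torus}\label{sec:bundle}

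Proposition \ref{prop:bundle} is presumably known to experts. We give a short proof using finite covers.

Let $\widetilde Y\to Y$ be a regular cover of degree $d$, classified by a homomorphism $\beta$ onto a finite group. Then
\begin{equation}\label{eq:cover}
\rho(Y)-\tfrac1d\,\rho(\widetilde Y)=\rho(Y,\beta).
\end{equation}
Indeed, each $\rho$ invariant is the difference between the $L^2$ eta invariant of the corresponding cover and the eta invariant of the base \cite{ChG}. The manifolds $Y$ and $\widetilde Y$ have the same universal cover, whose $L^2$ eta invariant is multiplied by $d$ on passing from $Y$ to $\widetilde Y$. The $L^2$ eta invariant of the cover $\widetilde Y\to Y$ is $\eta(\widetilde Y)/d$. If the cover extends to an unbranched cover $\widetilde W\to W$ of a bounding $4$-manifold, then (R1) gives $\rho(Y,\beta)=\frac1d\sigma(\widetilde W)-\sigma(W)$.

\begin{proof}[Proof of Proposition \ref{prop:bundle}]
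Since $B_{-e}=-B_e$, we have $\rho(B_0)=0$, and it is enough to treat $e>0$. Let $D_e$ be the disk bundle bounded by $B_e$. It has signature $1$.

A cyclic $e$-fold cover of the torus induces an unbranched cover $D_e\to D_1$. So \eqref{eq:cover} gives $\rho(B_1)-\frac1e\rho(B_e)=\frac1e-1$, that is,
\begin{equation}\label{eq:base}
\rho(B_e)=e\big(\rho(B_1)+1\big)-1 .
\end{equation}

Squaring in the fibers gives a double cover $B_1\to B_2$, classified by some $\beta$. It extends to a double cover $D_1\to D_2$ branched along the zero section, which has self-intersection $2$ in $D_2$. A double cover of a closed $4$-manifold $X$ branched along a surface $\Sigma$ has signature $2\sigma(X)-\frac12\Sigma\cdot\Sigma$ \cite{Hirz}. Apply this to the union of some copies of $D_2$ with a manifold over which the same number of copies of the cover extend without branching. We obtain
\[
\rho(B_2,\beta)=\tfrac12\sigma(D_1)-\sigma(D_2)+\tfrac14\cdot2=0 .
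\]
Hence $\rho(B_2)=\frac12\rho(B_1)$ by \eqref{eq:cover}. Comparing with \eqref{eq:base} for $e=2$ gives $\rho(B_1)=-\frac23$, and so $\rho(B_e)=\frac e3-1$.
\end{proof}

\end{document}
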